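\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\bv}{{\bf v}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bO}{\bm{\Omega}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\tr}{{\rm tr}}
\begin{document}

\title{The three-quark potential beyond the minimal area law:\\
string fluctuations and the $1/m$ and $1/m^2$ terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the long range three-quark potential one order beyond the minimal area law, by including the fluctuations of the Y-shaped string in a Wilson loop with moving quark lines. We obtain the $1/m$ potential and the complete velocity dependent $1/m^2$ potential at this order, for arbitrary quark masses and any triangle with angles below $120^\circ$. The coefficients are one-dimensional integrals of elementary functions, and the only physical parameters of the interaction are the string tension and the junction mass. We also obtain the subleading spin-orbit terms and the leading long range spin-spin term, in terms of one constant that already occurs in quarkonium. For an equilateral triangle the $1/m$ potential of each quark equals that of a meson whose length is twice the distance from the quark to the junction.
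\end{abstract}

\maketitle

\section{Introduction}

Brambilla, Consoli and Prosperi \cite{BCP} derived the $q\bar q$ and $3q$ potentials up to order $1/m^2$ by replacing the long range part of the Wilson loop with a minimal area. The purpose of this paper is to find the relativistic corrections to the $3q$ potential that arise when the surface is allowed to fluctuate. We treat the $q\bar q$ system first, since it fixes the method and provides checks.

For a system of size $r$ with $\sigma^{-1/2}\ll r\ll m/\sigma$ there are two small parameters,
\begin{equation}
v^2\sim\frac{\sigma r}{m}\,,\qquad \epsilon=\frac{1}{\sigma r^2}\,.
\end{equation}
In units of $\sigma r$, the spin independent potential is a double series in $v^2$ and $\epsilon^{1/2}$, up to logarithms. Ref.~\cite{BCP} gives the terms of order $1$ and $v^2$. We determine all the terms of order $\epsilon^{1/2}v^2$ and $\epsilon v^2$. We write
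\begin{equation}
V=V_{\rm stat}+V_{1/m}+V_{\rm vd}+V_{\rm sd}\,,
\end{equation}
where the last two terms are the velocity dependent and the spin dependent parts. In the results below $\bv_j={\bf p}_j/m_j$, and a dot on a function of the positions $\bz_j$ stands for $\sum_k\bv_k\cdot\nabla_k$. Operator ordering matters only at order $\epsilon^2v^4$.

For the $q\bar q$ system let $\bz_1-\bz_2=r\bn$, and let L and T label the components along $\bn$ and normal to it. We find
\begin{align}
V^{q\bar q}_{\rm stat}&=\sigma r-\frac{\pi}{12r}\,,\qquad
V^{q\bar q}_{1/m}=\frac{\sigma}{\pi}\Big(\frac1{m_1}+\frac1{m_2}\Big)\ln\frac{r}{\bar r_0}\,,\label{qq1}\\
V^{q\bar q}_{\rm vd}&=-\Big(\frac{\sigma r}{6}-\frac{\pi}{72r}\Big)
(\bv_{1\rm T}^2+\bv_{1\rm T}\cdot\bv_{2\rm T}+\bv_{2\rm T}^2)
+\frac{\pi}{36r}(v_{1\rm L}^2+v_{1\rm L}v_{2\rm L}+v_{2\rm L}^2)\nonumber\\
&\quad+\frac{\dot r^2}{12\pi r}+\frac{r\,\dot\bn^2}{2\pi}\ln\frac r{r_0}\,.\label{qq2}
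\end{align}
The lengths $r_0$ and $\bar r_0$ are renormalization constants. They are the same for mesons and baryons, and they can be absorbed in the quark masses (Sec.~IV).

For the $3q$ system we consider triangles with all angles below $120^\circ$. Let $\bz_J$ be the point that minimizes the sum of the distances from the quarks, and put $\bz_j-\bz_J=r_j\bn_j$, $P_j=1-\bn_j\otimes\bn_j$. The unit vectors $\bn_j$ add up to zero, so they move as a rigid body. The velocity $\bv_J$ of the junction and the angular velocity $\bO$ of the three strings are given by
\begin{equation}
\bv_J=\Big(\sum_j\frac{P_j}{r_j}\Big)^{-1}\sum_j\frac{P_j\bv_j}{r_j}\,,\qquad
\dot\bn_j=\frac{P_j(\bv_j-\bv_J)}{r_j}=\bO\times\bn_j\,.\label{vJ}
\end{equation}
We need the following functions of a frequency $\omega$:
\begin{gather}
c_j=\coth\omega r_j\,,\qquad h_j=\frac1{\sinh\omega r_j}\,,\qquad
\kappa_j=\omega c_j\,,\qquad \cK=\sum_j\kappa_jP_j\,,\nonumber\\
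C=c_1+c_2+c_3\,,\qquad Q=c_1c_2+c_2c_3+c_3c_1\,,\\
K^\perp_{jk}=\delta_{jk}\kappa_j-\frac{\omega h_jh_k}{C}\,,\qquad
K^\parallel_{jj}=\kappa_j-\frac{\omega h_j^2(C-c_j)}{Q}\,,\qquad
K^\parallel_{jk}=\frac{\omega h_jh_kc_l}{Q}\,.\label{Kcomp}
\end{gather}
In the last expression $j,k,l$ are distinct. A prime will always denote $\partial/\partial\omega$. The result is
\begin{align}
V^{3q}_{\rm stat}&=\sigma\sum_jr_j+M_J+E_C\,,\qquad
E_C=-\frac{\pi}{12}\sum_j\frac1{r_j}+\frac1{2\pi}\int_0^\infty d\omega\,\ln\frac{CQ}{9}\,,\label{stat}\\
V^{3q}_{1/m}&=\sum_j\frac{\sigma}{\pi m_j}\left[\ln\frac{r_j}{\bar r_0}
-\frac12\int_0^\infty d\omega\,\frac{G_j(\omega)-G_j(0)}{\omega^2}\right],\label{V1}\\
V^{3q}_{\rm vd}&=-\frac\sigma6\sum_jr_j\,(\bv_j\cdot P_j\bv_j+\bv_j\cdot P_j\bv_J+\bv_J\cdot P_j\bv_J)
-\frac12M_J\bv_J^2+V_{\rm fl}\,,\label{vd}\\
V_{\rm fl}&=-\frac12E_C\bv_J^2+\sum_jr_j(\bn_j\cdot\bv_J)\,{\bf f}_j\cdot\Big(\bv_j-\frac12\bv_J\Big)
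+\bv_J\cdot\frac{d}{dt}\Big({\bf D}+\frac12\sum_jr_j^2{\bf f}_j\Big)\nonumber\\
&\quad+\frac16\sum_j\dot\bn_j\cdot\frac{d}{dt}\big(r_j^3{\bf f}_j\big)
-\frac12\sum_{j,k}\mu_{jk}\dot r_j\dot r_k-I(\bO)\,.\label{fl}
\end{align}
Here $M_J$ is the junction mass, $G_j=2\kappa_j-K^\perp_{jj}-K^\parallel_{jj}$, ${\bf f}_j=\nabla_jE_C$, $d/dt$ has the same meaning as the dot, and
\begin{align}
{\bf D}&=-\frac1{2\pi}\int_0^\infty\frac{d\omega}{\omega Q}\sum_jc_j\bn_j\,,\label{D}\\
\mu_{jk}&=\frac1{4\pi}\int_0^\infty d\omega\,
\big[(K^{\perp\,\prime}_{jk})^2+(K^{\parallel\,\prime}_{jk})^2-2\delta_{jk}\big]\,,\label{mu}\\
I(\bO)&=-\frac1{2\pi}\sum_jr_j\dot\bn_j^2\ln\frac{r_j}{r_0}
+\frac1{2\pi}\int_0^\infty d\omega\,\bigg\{-\frac{\bm\beta\cdot\cK\bm\beta}{\det\cK}\nonumber\\
&\qquad+\sum_j\Big[\frac12\kappa_j''\,(\bO\cdot\bn_j)^2\,\tr(\cK^{-1}P_j)
-\frac{\kappa_j'}{\omega}\,\dot\bn_j\cdot\cK^{-1}\dot\bn_j\Big]\bigg\}\,,\label{I}
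\end{align}
with $\bm\beta=\sum_j\kappa_j'(\bO\cdot\bn_j)\bn_j$. All these integrals converge.

The spin dependent potential has the same form for the two systems, if for the meson we set $\bn_1=-\bn_2=\bn$:
\begin{align}
V_{\rm sd}=&-\sum_j\frac{\bS_j\cdot(\nabla_jV_{\rm stat}\times{\bf p}_j)}{2m_j^2}
-\sum_j\lambda_j\,\bS_j\cdot(\bn_j\times\dot\bn_j)\nonumber\\
&+\sum_{j<k}\lambda_j\lambda_k\,T_{jk}\,(\bS_j\cdot\bn_j)(\bS_k\cdot\bn_k)\,,\label{sd}\\
T^{q\bar q}_{12}=&-\frac{2\pi^3}{15\sigma^2r^5}\,,\qquad
T^{3q}_{jk}=-\frac4{\pi\sigma^2}\int_0^\infty d\omega\,\frac{\omega^4h_j^2h_k^2c_l}{CQ}\,.\label{T}
\end{align}
Here $\lambda_j=c_F^{(j)}\Lambda/m_j$, where $c_F^{(j)}$ is the chromomagnetic coefficient of nonrelativistic QCD and $\Lambda$ is a constant of order $\sqrt\sigma$. The spin-orbit part holds through relative order $\epsilon$, and the spin-spin part at leading order.

Let us compare with what is known. The first sum in (\ref{vd}), and the first sum in (\ref{sd}) with $V_{\rm stat}\to\sigma\sum_jr_j$, are the long range terms of Ref.~\cite{BCP}, where there is no $1/m$ potential. Exact expressions for the potentials in terms of Wilson loops were found later, for mesons in \cite{PV} and for the leading and spin dependent baryon potentials in \cite{BVR}. For mesons they were evaluated at large distance with the effective string \cite{KP,PS,BGMV}, which gave the $1/m$ term in (\ref{qq1}) and the $\Lambda$ terms in (\ref{sd}). Quark mass corrections to the string energy had been studied in \cite{LN}, and recent lattice results for the meson potentials are in \cite{EW}.

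We claim no priority for the two-body formulas. The longitudinal $1/r$ terms in (\ref{qq2}) are the inertia of the Casimir energy found by Jaekel and Reynaud \cite{JR}, and the fluctuations of a rigidly rotating meson were treated in \cite{BS,rot}. Subleading meson potentials were also examined in \cite{Hwang}, with which we have made no comparison.

For baryons, the fluctuation calculations known to us concern quarks at rest. The energy $E_C$ is due to Jahn and de Forcrand \cite{JdF}, and the junction mass and the static terms of order $\epsilon^{3/2}$ and $\epsilon^2$ were analysed in \cite{KZ,LZ}. To our knowledge the $3q$ expressions (\ref{V1}) and (\ref{fl})--(\ref{I}), and the $3q$ terms containing $\Lambda$, are new.

Our assumption is the usual effective string description of the pure gauge theory \cite{LSW,JdF,KZ}. The Euclidean Wilson loop $W$ is a sum over surfaces bounded by the quark lines. For a baryon the surfaces consist of three sheets joined along a line. The weight is $\exp(-\sigma\,{\rm area}-M_JL_J)$, with $L_J$ the length of that line. To the order needed,
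\begin{equation}
\Gamma\equiv-\ln W=\sigma S_{\min}+M_JL_J+\frac12\ln\det{\cal J}+\text{local terms}\,,\label{hyp}
\end{equation}
where ${\cal J}$ is the second variation of the area around the minimal surface, and $L_J$ is absent for a meson. For the spin dependent part we also assume, as in \cite{KP,PS,BGMV}, that the chromomagnetic field on a quark is represented by local operators at the end of its string. These hypotheses are not derived here from QCD. Everything else follows from them by expansion in $v$ and $\epsilon$.

Sec.~II contains the general method and the $q\bar q$ potential, and Sec.~III the $3q$ potential. Sec.~IV gives closed forms, checks and the limits of validity. Two calculations are left to the appendices.

\section{Quark-antiquark potential}

We begin by expressing the potential through $\Gamma$. This step is the same for two and three quarks.

Let $|n\rangle$ be the eigenstates of the gauge field with static sources at the points $\bz_j$, and $\cE_n$ their excitation energies. Let ${\bf F}_j^n=\langle n|g{\bf E}(\bz_j)|0\rangle$ be the matrix elements of the force on quark $j$. Up to a sign, ${\bf F}_j^n/\cE_n$ is the matrix element of the covariant derivative with respect to $\bz_j$. Apply the kinetic energy of the quarks to a state $\psi(\bz)|0\rangle$. Its diagonal part, and the second order effect of its off-diagonal part, give
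\begin{equation}
V_{1/m}=\sum_j\frac1{2m_j}\sum_{n\ne0}\frac{|{\bf F}_j^n|^2}{\cE_n^2}\,,\qquad
V_{\rm vd}=-\sum_{n\neq0}\frac{|\sum_j\bv_j\cdot{\bf F}_j^n|^2}{\cE_n^3}\,.\label{spec}
\end{equation}
These are the matching formulas of \cite{PV} in spectral form.

Now displace the static lines by $\delta\bz_j(t)$, and write the second order change of $\Gamma$ as $\frac12\sum_{jk}\int\frac{d\omega}{2\pi}\,\delta\bz_j^*\cdot\Pi_{jk}(\omega)\,\delta\bz_k$. Second order perturbation theory in the force gives
\begin{equation}
\Pi_{jk}(\omega)-\Pi_{jk}(0)=2\omega^2\sum_{n\ne0}
\frac{{\rm Re}\,({\bf F}_j^{n*}\otimes{\bf F}_k^n)}{\cE_n(\cE_n^2+\omega^2)}\,.\label{Pi}
\end{equation}
Comparison with (\ref{spec}) yields two rules. The first is
\begin{equation}
V_{1/m}=\sum_j\frac1{2\pi m_j}\int_0^\infty\frac{d\omega}{\omega^2}\,
\tr\,[\Pi_{jj}(\omega)-\Pi_{jj}(0)]\,.\label{rule1}
\end{equation}
The second concerns slow world lines. If the accelerations are removed by partial integration and $L_2$ is quadratic in the Euclidean velocities, then
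\begin{equation}
\Gamma=\int dt\,[V_{\rm stat}+L_2(\bz,\dot\bz)+\dots]
\quad\Longrightarrow\quad V_{\rm vd}=-L_2(\bz,{\bf p}/m)\,.\label{rule2}
\end{equation}
Since $\sigma/m\sim\sigma r\,\epsilon v^2$, only the area term of (\ref{hyp}) is needed in (\ref{rule1}). In (\ref{rule2}) all the terms are needed. In the rest of this section and in the next one, dots denote Euclidean time derivatives.

\subsubsection{Contribution of the minimal surface}

Consider a flat strip of width $r$ whose edges are displaced normally by $\phi_0$ and $\phi_1$ at frequency $\omega$. The minimal interpolation obeys $\partial_s^2\phi=\omega^2\phi$, with $s$ the coordinate across the strip. It costs the action
\begin{equation}
\frac\sigma2\big[\kappa\,(|\phi_0|^2+|\phi_1|^2)-2\omega h\,{\rm Re}\,\phi_0^*\cdot\phi_1\big]\,,\qquad
\kappa=\omega\coth\omega r\,,\quad h=\frac1{\sinh\omega r}\,.\label{strip}
\end{equation}
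Displacements along the string change the area only linearly. Hence $\Pi_{jk}=\sigma K_{jk}$, with $K_{11}=K_{22}=\kappa P$, $K_{12}=-\omega hP$ and $P=1-\bn\otimes\bn$.

From $\kappa=1/r+\omega^2r/3+\dots$ and $\omega h=1/r-\omega^2r/6+\dots$ we obtain the term proportional to $\sigma$ in (\ref{qq2}). For a large cutoff $\omega_{\max}$ we have
\begin{equation}
\int_0^{\omega_{\max}}\frac{d\omega}{\omega^2}\Big(\kappa-\frac1r\Big)=\ln(r\,\omega_{\max})+{\rm const}\,,\label{log}
\end{equation}
so (\ref{rule1}) gives the $1/m$ term in (\ref{qq1}). The constant $\bar r_0$ comes from frequencies $\omega\gg1/r$, which probe only the neighbourhood of one quark. It is therefore the same in a baryon.

\subsubsection{Contribution of the fluctuations}

We take slow world lines $\bz_j(\eta t)$ and work to second order in $\eta$. A velocity is of first order and an acceleration of second order.

{\it The surface.} Choose one edge $X(\tau)$ of the sheet, with arc length $\tau$, $u=\partial_\tau X$ and $a=\partial_\tau u$. Here it is the antiquark line, and in Sec.~III it will be the junction line. Let $\nu(\tau)$ be the unit four-vector normal to this edge and pointing into the sheet.

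In conformal coordinates the minimal surface is the harmonic function $Y(\tau,s)$ with $Y=X$ and $\partial_sY=\nu$ at $s=0$ (Bj\"orling's construction). Thus
\begin{equation}
Y=X+s\nu-\frac{s^2}{2}a-\frac{s^3}{6}\partial_\tau^2\nu+O(\eta^4)\,.\label{Y}
\end{equation}
The other edge, the line of the quark, is a curve $s=\ell(\tau)$.

Let $\bw=\dot{\bf X}$, and let $\bar\bn$ be the direction of $\nu$ in the rest frame of the edge. To second order $\nu=(-\bw\cdot\bar\bn,\ \bar\bn-\frac12\bw(\bw\cdot\bar\bn))$. The point $Y(\tau,\ell)$ therefore lies at the time $t-\ell\,\bw\cdot\bar\bn$, where $t=X^0(\tau)$. Following the quark line from there to the time $t$, we find
\begin{gather}
\bz(t)={\bf X}(t)+\ell\,\bar\bn+\bm\Delta\,,\qquad d\tau=\Big(1+\frac12\bw^2\Big)dt\,,\nonumber\\
\bm\Delta=r(\bw\cdot\bn)\Big(\dot\bz-\frac12\bw\Big)-\frac{r^2}{2}\dot\bw-\frac{r^3}{6}\ddot\bn\,.\label{Delta}
\end{gather}
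In terms that are already of second order we have replaced $\ell,\bar\bn$ by $r,\bn$.

{\it The fluctuation operator.} Let $e^{2\rho}$ be the conformal factor of the induced metric and $D_a$ the derivative in the normal bundle. A normal displacement $\phi$ has the action
\begin{equation}
\frac\sigma2\int d\tau\,ds\,\Big[|D_\tau\phi|^2+|D_s\phi|^2
-e^{-2\rho}\sum_{a,b}(\phi\cdot\partial_a\partial_bY)^2\Big]\,.
\end{equation}
By (\ref{Y}), only the mixed derivative $\partial_\tau\partial_sY$ is of first order, and its normal part is $\dot\bn$. We refer $\phi$ to axes rotating with an angular velocity $\bO$ such that $\dot\bn=\bO\times\bn$. To second order the action becomes
\begin{equation}
\frac\sigma2\int d\tau\int_0^{\ell(\tau)}ds\,
\Big[\,|\partial_\tau\phi+(\bO\cdot\bn)\,\bn\times\phi|^2+|\partial_s\phi|^2-2(\phi\cdot\dot\bn)^2\Big]\,.\label{jac}
\end{equation}
Corrections of order $\eta^2$ to the connection are traceless and do not affect the determinant at this order. If $\phi$ vanishes on both edges, the term $\bO\cdot\bn$ is removed by a rotation of the axes.

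{\it Local terms.} Power divergences renormalize $\sigma$, $m_j$ and $M_J$, and we drop them. The next covariant local terms are the curvature of the sheet and the geodesic curvature of its edges. Terms with more derivatives are of order $\epsilon^{3/2}$ or smaller \cite{KZ,LZ}. The Gauss-Bonnet theorem reduces the first term to the second. On a junction the three geodesic curvatures add up to zero, because $\sum_j\nu_j=0$. On the quark lines they give
\begin{equation}
\sum_{\rm quarks}\bn_j\cdot\ddot\bz_j=-\sum_{\rm strings}r\,\dot\bn^2+\text{total derivative}\,.\label{geo}
\end{equation}
Only one constant therefore remains, and it is common to mesons and baryons. This counterterm is known from the rotating string \cite{BS}.

We may evaluate the determinant of (\ref{jac}) with the flat metric in $(\tau,s)$, at the price of the conformal anomaly. From (\ref{Y}) we have $\partial_s\rho=-\dot\bw\cdot\bn+s\,\dot\bn^2$ and $\rho=0$ at $s=0$, so $\rho$ is of second order. The terms of the anomaly that are quadratic in $\rho$, or in which $\rho$ multiplies the potential or the curvature of an edge, are thus of fourth order. What is left is the integral of $\partial_s\rho$ along the edges. Its $\dot\bw$ part cancels between the two edges of a meson, and among the three sheets of a baryon. The rest has the form (\ref{geo}).

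A change of regularization of the flat problem can add multiples of $r\dot\bn^2$, of the total derivative $\ddot\ell$ and, on a junction, of $\sum_j\dot\bw\cdot\bn_j=0$. This again changes only the coefficient of (\ref{geo}).

{\it The determinant.} There are three contributions per unit $\tau$. The first is the Casimir energy $-\pi/12\ell$ of two fields with fixed ends \cite{LSW}.

The second comes from the last term of (\ref{jac}), which is a mass matrix with trace $-2\dot\bn^2$. Each field has the determinant $\sinh\omega r/\omega$ at frequency $\omega$, so by (\ref{log}) the contribution is
\begin{equation}
-\frac{\dot\bn^2}{\pi}\int_0^{\omega_{\max}}d\omega\,\frac{\partial}{\partial\omega^2}\ln\frac{\sinh\omega r}{\omega}
=-\frac{r\,\dot\bn^2}{2\pi}\ln\frac r{r_0}\,.\label{DD}
\end{equation}
The cutoff and the counterterm (\ref{geo}) have been combined into $r_0$.

The third comes from the motion of the edge. We derive it for several moving edges $\ell_j(\tau)$. The force conjugate to $\ell_j$ is the pressure ${\cal P}_j=\frac\sigma2|\partial_s\phi|^2$ at that edge. Applying (\ref{Pi}) to this force gives a term $\frac12\sum\mu_{jk}\dot\ell_j\dot\ell_k$, with $\mu_{jk}=\frac12\int d\tau\,\tau^2\langle{\cal P}_j(\tau){\cal P}_k(0)\rangle_c$.

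At separated times, the correlator of the outward slopes of $\phi$ at the edges $j$ and $k$ is $-K_{jk}/\sigma$. This follows by differentiating the Gaussian integral twice with respect to its boundary values. Wick's theorem and Parseval's identity then give
\begin{equation}
\mu_{jk}=\frac14\int d\tau\,\tau^2\,\tr\,K_{jk}(\tau)K_{kj}(\tau)
=\frac1{4\pi}\int_0^\infty d\omega\,\big[\tr\,K_{jk}'K_{kj}'-2\delta_{jk}\big]\,.\label{mugen}
\end{equation}
The subtraction removes a linear divergence independent of the lengths, which renormalizes $m_j$. There is no other contact term, because an edge with $\phi=0$ carries no operator of dimension one. For the meson only $\mu_{11}$ is needed, and (\ref{B1}) gives
\begin{equation}
\mu_{11}=-\frac1r\Big(\frac{\pi}{18}+\frac1{6\pi}\Big)\,.\label{mu11}
\end{equation}

We now put $\bw=\dot\bz_2$ and $\ell=r-\bn\cdot\bm\Delta$ in the Casimir energy and integrate the $\dot\bw$ term by parts. Writing $\bv_j$ for $\dot\bz_j$, the three contributions add to $-\pi/12r$ plus
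\begin{equation}
-\frac{\pi}{12r}\Big[v_{1\rm L}v_{2\rm L}+\frac12\bv_{1\rm T}\cdot\bv_{2\rm T}+\frac16r^2\dot\bn^2\Big]
+\frac12\mu_{11}\dot r^2-\frac{r\,\dot\bn^2}{2\pi}\ln\frac r{r_0}\,.\label{L2qq}
\end{equation}
With $\dot r=v_{1\rm L}-v_{2\rm L}$, $r\dot\bn=\bv_{1\rm T}-\bv_{2\rm T}$ and the rule (\ref{rule2}), this completes (\ref{qq2}).

\subsubsection{Spin dependent terms}

We use the Eichten-Feinberg formula \cite{EF} with the matching coefficients of nonrelativistic QCD \cite{PV,BVR}. Away from coincident points it can be written as
\begin{align}
V_{\rm sd}=&-\sum_j\frac{\bS_j\cdot(\nabla_jV_{\rm stat}\times{\bf p}_j)}{2m_j^2}
-\sum_j\frac{c_F^{(j)}}{m_j}\,\bS_j\cdot\langle g{\bf B}_j\rangle\nonumber\\
&-\sum_{j<k}\frac{c_F^{(j)}c_F^{(k)}}{m_jm_k}\int_{-\infty}^\infty d\tau\,
\langle\,\bS_j\cdot g{\bf B}_j(\tau)\ \bS_k\cdot g{\bf B}_k(0)\,\rangle\,.\label{EF}
\end{align}
Here ${\bf B}_j$ is the field in the rest frame of quark $j$. The first average is taken to first order in the velocities, and the second for static quarks.

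The field ${\bf B}_j$ is an axial vector, odd under time reversal. Let ${\bf t}_j$ be the outward unit tangent of the string at the quark. No such vector can be formed without derivatives, and with one derivative there is exactly one:
\begin{equation}
g{\bf B}_j=\Lambda\,{\bf t}_j\times\partial_0{\bf t}_j\,,\label{map}
\end{equation}
where $\partial_0$ is the real time derivative. The candidates with two derivatives all contain the acceleration of the quark and do not contribute. Therefore $\langle g{\bf B}_j\rangle=\Lambda\,\bn_j\times\dot\bn_j$, up to relative corrections of order $\epsilon$. This gives the second sum in (\ref{sd}).

For static quarks ${\bf t}_j$ is proportional to $\bn_j+{\bf q}_j$, where ${\bf q}_j$ is the outward slope of $\phi$. Thus
\begin{equation}
{\bf t}_j\times\partial_0{\bf t}_j=\bn_j\times\partial_0{\bf q}_j+{\bf q}_j\times\partial_0{\bf q}_j+O(q^3)\,.
\end{equation}
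The first term is a total derivative and drops out of the integral in (\ref{EF}).

Take a unit vector ${\bf e}$ normal to all the $\bn_j$, and put ${\bf b}_j={\bf e}\times\bn_j$. Call $q_j^\perp,q_j^\parallel$ the components of ${\bf q}_j$ along ${\bf e},{\bf b}_j$, and $K^\perp_{jk},K^\parallel_{jk}$ the corresponding components of $K_{jk}$. The time integral of the second term equals that of $2\bn_j\,q_j^\parallel\partial_0q_j^\perp$. Using $\partial_0=i\partial_\tau$ and the slope correlator $-K_{jk}/\sigma$, we obtain the last sum in (\ref{sd}) with
\begin{equation}
T_{jk}=\frac4{\pi\sigma^2}\int_0^\infty d\omega\,\omega^2K^\parallel_{jk}K^\perp_{jk}\,.\label{Tgen}
\end{equation}
For the meson ${\bf b}_2=-{\bf b}_1$, so $K^\parallel_{12}=-K^\perp_{12}=\omega h$. The integral $\int_0^\infty dx\,x^4/\sinh^2x=\pi^4/30$ gives the first of Eqs.~(\ref{T}).

This agrees with Eqs.~(67) and (70)--(72) of \cite{BGMV}. There the transverse and longitudinal components of ${\bf B}$ carry two constants, $g\Lambda'$ and $g\Lambda'''$. By (\ref{map}), rotational invariance makes both equal to $\Lambda$, up to a sign convention for the second.

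\section{Three-quark potential}

The rules (\ref{rule1}) and (\ref{rule2}) hold unchanged. The new feature is that the three sheets share an edge whose position is integrated over. If this edge is displaced by $\bm\xi$, the normal displacement of sheet $j$ there is $P_j\bm\xi$. In this section ${\bf e}$ is the normal to the plane of the quarks.

\subsubsection{Contribution of the minimal surface}

For static quarks we add three copies of (\ref{strip}), with $\phi_0=P_j\bm\xi$ and $\phi_1=P_j\delta\bz_j$. The changes of length $-\bn_j\cdot\bm\xi$ cancel in the sum. The action is stationary at $\bm\xi=\cK^{-1}\sum_j\omega h_jP_j\delta\bz_j$, and this gives $\Pi_{jk}=\sigma K_{jk}$ with
\begin{equation}
K_{jk}=\delta_{jk}\kappa_jP_j-\omega^2h_jh_k\,P_j\cK^{-1}P_k\,.\label{K3}
\end{equation}
Since $P_j={\bf e}\otimes{\bf e}+{\bf b}_j\otimes{\bf b}_j$ and the ${\bf b}_j$ form angles of $120^\circ$, we have
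\begin{equation}
\det\cK=\frac34\omega^3CQ\,,\qquad
\cK^{-1}=\frac{{\bf e}\otimes{\bf e}}{\omega C}+\frac4{3\omega Q}\sum_jc_j\,\bn_j\otimes\bn_j\,.\label{Kinv}
\end{equation}
For distinct $j,k,l$ one has $\bn_j\cdot{\bf b}_j=0$, $(\bn_l\cdot{\bf b}_j)^2=\frac34$ and $(\bn_l\cdot{\bf b}_j)(\bn_l\cdot{\bf b}_k)=-\frac34$. It follows that
\begin{equation}
K_{jk}=K^\perp_{jk}\,{\bf e}\otimes{\bf e}+K^\parallel_{jk}\,{\bf b}_j\otimes{\bf b}_k\,,\label{Kdec}
\end{equation}
with the components listed in (\ref{Kcomp}). In particular $\tr\,K_{jj}=2\kappa_j-G_j$. Inserting this in (\ref{rule1}) and using (\ref{log}), we obtain the $1/m$ potential (\ref{V1}).

Because the action is stationary in $\bm\xi$, its $\omega^2$ term can be evaluated with the zero frequency value of $\bm\xi$. That value is the displacement of $\bz_J$ given by (\ref{vJ}). The result is the first sum in (\ref{vd}), in agreement with \cite{BCP}.

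The junction mass contributes $M_JL_J=M_J\int dt\,(1+\frac12\bv_J^2)$ to $\Gamma$, which gives the $M_J$ terms in (\ref{stat}) and (\ref{vd}). The deformation of the surface caused by $M_J$ is proportional to the acceleration of the junction, and it affects $\Gamma$ only at fourth order.

\subsubsection{Contribution of the fluctuations}

We apply (\ref{Y}) to each sheet, with $X$ the junction line. Minimality requires $\sum_j\nu_j=0$, so the $\bar\bn_j$ form a rigid triad. The surface is then specified by nine functions: ${\bf X}$, the orientation of the triad, and the three $\ell_j$. At zeroth order these are $\bz_J$, the orientation of the $\bn_j$, and the $r_j$, which are coordinates on the configurations that we consider. Hence (\ref{Delta}) can be inverted order by order, and every slow motion is covered.

The fluctuation action is the sum of three copies of (\ref{jac}) and of a term on the junction, derived in Appendix~A:
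\begin{equation}
-\frac\sigma2\int d\tau\sum_j(\dot\bv_J\cdot\bn_j)(\bm\xi\cdot\bn_j)^2\,.\label{robin}
\end{equation}
We use the same rotating axes on all sheets, so that the $P_j$ in the conditions $\phi_j(\tau,0)=P_j\bm\xi$ are constant. The terms $\bO\cdot\bn_j$ can no longer be removed by separate rotations, since these would alter the junction conditions.

Of the perturbations of the static problem, only $\dot\ell_j$ and $\bO\cdot\bn_j$ are of first order. Terms linear in $\dot\ell_j$ alone are excluded by time reversal. The coupling to $\bO\cdot\bn_j$ is odd under the reversal of the ${\bf e}$ components of all the fields, while the unperturbed action is even for arbitrary $\ell_j(\tau)$. There are thus no terms linear in this coupling, and in particular none of the form $\dot\Omega$ or $\Omega\dot\ell_j$. The remaining effects can be computed separately.

The motion of the edges gives (\ref{mugen}) with the kernel (\ref{Kdec}). This is (\ref{mu}).

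For the other effects we may take $\ell_j$, $\bO$ and $\dot\bv_J$ constant. As in the static calculation \cite{JdF}, we integrate first over the $\phi_j$ at fixed $\bm\xi$, and then over $\bm\xi$. The first step gives three strips with fixed ends, each contributing $-\pi/12\ell_j$ and (\ref{DD}). The second gives $\frac12\int\frac{d\omega}{2\pi}\ln\det\tilde\cK$, where $\sigma\tilde\cK$ is the kernel of the action for $\bm\xi$.

On sheet $j$ the connection shifts $\omega$ by $-i(\bO\cdot\bn_j)\,\bn_j\times$, an operator whose square is $(\bO\cdot\bn_j)^2P_j$. The mass matrix shifts $\omega^2$ by $-2\dot\bn_j\otimes\dot\bn_j$. Expanding $\kappa_j$ in these shifts and adding (\ref{robin}), we find
\begin{equation}
\tilde\cK=\cK-i\,\bm\beta\times{}+\sum_j\Big[\frac12\kappa_j''(\bO\cdot\bn_j)^2P_j
-\frac{\kappa_j'}{\omega}\,\dot\bn_j\otimes\dot\bn_j
-(\dot\bv_J\cdot\bn_j)\,\bn_j\otimes\bn_j\Big]\,.\label{Kt}
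\end{equation}
For a symmetric $3\times3$ matrix, $\det(\cK-i\bm\beta\times{})=\det\cK-\bm\beta\cdot\cK\bm\beta$. To second order, therefore,
\begin{equation}
\ln\det\tilde\cK=\ln\det\cK-\frac{\bm\beta\cdot\cK\bm\beta}{\det\cK}+\tr\,(\cK^{-1}\cK_2)\,,\label{lndet}
\end{equation}
where $\cK_2$ denotes the sum over $j$ in (\ref{Kt}). We consider the three kinds of terms in turn.

The zeroth order term is read from (\ref{Kinv}). Its large $\omega$ form renormalizes $M_J$. The remainder, together with the three Casimir energies, is $E_C(\ell_1,\ell_2,\ell_3)$.

The terms quadratic in $\bO$, together with the three copies of (\ref{DD}), give $I(\bO)$ as written in (\ref{I}). The integrand is finite at $\omega=0$ and falls as $\omega^{-2}$.

For the acceleration term, (\ref{Kinv}) gives $\bn_j\cdot\cK^{-1}\bn_j=(C+3c_j)/3\omega Q$. The part independent of $j$ drops out because $\sum_j\bn_j=0$. The rest is $\dot\bv_J\cdot{\bf D}$, with ${\bf D}$ given by (\ref{D}).

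Altogether,
\begin{equation}
\frac12\ln\det{\cal J}=\int d\tau\,\Big[E_C(\ell_1,\ell_2,\ell_3)+\dot\bv_J\cdot{\bf D}+I(\bO)
+\frac12\sum_{j,k}\mu_{jk}\dot r_j\dot r_k\Big]\,.\label{G1}
\end{equation}
It remains to express the first term through the quark positions. By (\ref{Delta}), the $\ell_j$ are exactly the three string lengths of the static configuration $\bz_j-\bm\Delta_j={\bf X}+\ell_j\bar\bn_j$. Hence $E_C(\ell)=E_C(r)-\sum_j{\bf f}_j\cdot\bm\Delta_j$. Passing from $\tau$ to $t$, the second order part of the integrand becomes
\begin{align}
&\frac12E_C\bv_J^2-\sum_jr_j(\bn_j\cdot\bv_J)\,{\bf f}_j\cdot\Big(\bv_j-\frac12\bv_J\Big)
+\dot\bv_J\cdot\Big({\bf D}+\frac12\sum_jr_j^2{\bf f}_j\Big)\nonumber\\
&\qquad+\frac16\sum_jr_j^3\,{\bf f}_j\cdot\ddot\bn_j+I(\bO)+\frac12\sum_{j,k}\mu_{jk}\dot r_j\dot r_k\,.
\end{align}
We integrate the $\dot\bv_J$ and $\ddot\bn_j$ terms by parts and change the overall sign according to (\ref{rule2}). The result is (\ref{fl}).

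\subsubsection{Spin dependent terms}

The relation (\ref{map}) is local at the end of a string, so it holds in the baryon with the same $\Lambda$. By (\ref{Y}) and (\ref{Delta}), the classical tangent at quark $j$ differs from $\bn_j$ only at second order. The first two sums in (\ref{EF}) then give the spin-orbit part of (\ref{sd}), with $V_{\rm stat}$ taken from (\ref{stat}).

The $\Lambda$ term contains $\bn_j\times\dot\bn_j=\bn_j\times(\bv_j-\bv_J)/r_j$. Through $\bv_J$ it couples each spin to the momenta of all three quarks, whereas the long range term of \cite{BCP} couples it only to its own. Finally, substituting (\ref{Kcomp}) in (\ref{Tgen}) gives $T^{3q}_{jk}$ in (\ref{T}).

\section{Additional considerations}

1) For an equilateral triangle, $r_j=r$, the integrals can be done in closed form (Appendix~B). Besides the known value $E_C=-\pi/16r$ \cite{JdF,KZ}, one finds
\begin{equation}
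V^{3q}_{1/m}=\frac\sigma\pi\sum_j\frac1{m_j}\ln\frac{2r}{\bar r_0}\,,\qquad
T^{3q}_{jk}=-\frac{\pi^3}{540\,\sigma^2r^5}\,.\label{eq1}
\end{equation}
Let us compare a triangle of side $d=\sqrt3\,r$ with a meson of length $d$. The coefficient of $1/m_j$ in the baryon exceeds that in the meson by
\begin{equation}
\frac\sigma\pi\ln\frac2{\sqrt3}\,.
\end{equation}
This difference contains no renormalization constant and could be tested on the lattice at large $d$. It would vanish if the $3q$ potential were half the sum of three $q\bar q$ potentials.

For motions with $\bv_J=0$ we have
\begin{align}
V_{\rm fl}&=\Big(\frac{\pi}{48}+\frac1{4\pi}\Big)\frac{\dot R^2}{r}
+\Big(\frac{7\pi}{432}+\frac1{36\pi}\Big)\sum_j\frac{(\dot r_j-\dot R)^2}{r}\nonumber\\
&\quad+r\,\Omega_\perp^2\Big(\frac3{2\pi}\ln\frac r{r_0}+\frac{2\ln2}{\pi}+\frac\pi{96}\Big)
+r\,\Omega_\parallel^2\Big(\frac3{4\pi}\ln\frac r{r_0}+\frac1{4\pi}+\frac\pi{192}\Big)\,.\label{eq2}
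\end{align}
Here $R=\frac13\sum_jr_j$, and $\Omega_\perp$, $\Omega_\parallel$ are the components of $\bO$ normal and parallel to the plane.

2) The constants $r_0$ and $\bar r_0$ do not affect the level spacings at this order. Under $\bz_j\to\bz_j+\gamma\bn_j/m_j$ the lowest order Lagrangian changes by
\begin{equation}
-\gamma\sum_j\frac{\bn_j}{m_j}\cdot(m_j\ddot\bz_j+\sigma\bn_j)
=\gamma\Big(\sum_{\rm strings}r\,\dot\bn^2-\sum_j\frac\sigma{m_j}\Big)\,,
\end{equation}
up to total derivatives, where we have used (\ref{geo}). A change of $r_0$ is thus equivalent to a change of $\bar r_0$. The latter only shifts each mass by a multiple of $\sigma/m_j$, and the shift is the same in mesons and baryons.

3) The $1/m$ potential and $V_{\rm fl}$ must be used together. Put $\Xi(\omega)=\omega^{-3}CQ\prod_j\sinh^2\omega r_j$. From (\ref{Kcomp}) one checks that $\tr\,K_{jj}=\partial\ln\Xi/\partial r_j$. Hence, with the cutoff of (\ref{log}),
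\begin{equation}
V^{3q}_{1/m}=\sum_j\frac\sigma{m_j}\frac{\partial\Phi}{\partial r_j}\,,\qquad
\Phi=\frac1{2\pi}\int_0^{\omega_{\max}}\frac{d\omega}{\omega^2}\ln\frac{\Xi(\omega)}{\Xi(0)}\,.
\end{equation}
Moving a quark along its own string does not move the junction, so $\partial/\partial r_j=\bn_j\cdot\nabla_j$. The lowest order equations of motion then give
\begin{equation}
\frac{d^2\Phi}{dt^2}=\sum_{j,k}(\bv_j\cdot\nabla_j)(\bv_k\cdot\nabla_k)\Phi-V^{3q}_{1/m}\,.
\end{equation}
The whole $1/m$ potential can therefore be traded for a term of size $v^2/r$, which is the size of $V_{\rm fl}$. Keeping one without the other would give a spectrum that depends on the choice of variables.

4) The calculation admits several checks. The derivation of (\ref{L2qq}) treats the two ends of the string differently, and yet the result is symmetric between them. This tests (\ref{Delta}).

The longitudinal terms of (\ref{L2qq}) correspond to a mass matrix with diagonal entries $-(1+\pi^2/3)/6\pi r$ and off-diagonal entries $-(\pi^2/6-1)/6\pi r$. These are twice the values for one scalar field in Eqs.~(6b) and (6c) of \cite{JR}, as they should be. The off-diagonal entry was not used as an input.

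When all the quarks have the same velocity $\bv$, both (\ref{qq2}) and (\ref{vd}) reduce to
\begin{equation}
V_{\rm vd}=-\frac12\bv^2V_{\rm stat}+\frac12\sum_j(\bv\cdot\bz_j)(\bv\cdot\nabla_j)V_{\rm stat}\,.
\end{equation}
This is what time dilation and Lorentz contraction require. For two bodies it is equivalent to the known Poincar\'e relations \cite{BGV}, which are now satisfied with the $1/r$ term of the static potential included. The junction term (\ref{robin}) is checked separately in Appendix~A.

5) The results apply when each $r_j$ is large compared with $\sigma^{-1/2}$. They do not cover triangles with an angle near or above $120^\circ$, where the junction reaches a quark and further local interactions can occur. Light quark loops are absent, as in \cite{BCP}. The one-gluon exchange terms of that paper describe short distances and should not simply be added to the $1/r$ terms found here.

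The static terms of order $\epsilon^{3/2}$ and $\epsilon^2$ given in \cite{KZ,LZ} may be added to (\ref{stat}). We have not computed the $1/m^2$ terms that depend on neither spin nor momentum. These are the Darwin terms, of order $\epsilon^2v^4$, and the terms of size $\sigma^2r/m^2$ studied for mesons in \cite{BGMV}, of order $\epsilon v^4$. Both lie beyond our accuracy.

\section{Conclusions}

We have extended the long range three-quark potential of Ref.~\cite{BCP} to the first order in the string fluctuations. The calculation uses the junction line and the directions of the strings along it as coordinates for the minimal surface. In these coordinates the fluctuation problem reduces to three flat strips coupled by a $3\times3$ matrix.

Within the effective string description, Eqs.~(\ref{stat})--(\ref{I}) give the spin independent potential through order $v^2$ at each of the orders $1$, $\epsilon^{1/2}$ and $\epsilon$. They contain a logarithmic $1/m$ term and velocity dependent terms of size $v^2/r$, which are absent from the minimal area law and introduce no new physical parameter. The spin dependent potential acquires a three-body spin-orbit term and a $1/r^5$ spin-spin term. Both are fixed by one constant that can be measured in quarkonium.

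\appendix
\section{}

We derive the junction term (\ref{robin}). Its counterpart for soap films in three dimensions is known from the stability theory of bubbles \cite{HMRR}.

Displace the junction line to $X+\xi$, with $\xi\cdot u=0$. Describe each deformed sheet as a normal graph $Y+\phi$ over the original sheet, continued beyond its edge if necessary. The new edge lies at $s=\delta s(\tau)$, where
\begin{equation}
X(\tau)+\xi(\tau)=(Y+\phi)(\tau+\delta\tau,\delta s)\,.\label{A1}
\end{equation}
We omit the label of the sheet and put $x=\xi\cdot\nu$. At first order $\delta\tau=0$, $\delta s=x$ and $\phi=\xi-x\nu$.

At $s=0$ we have $\partial_s^2Y=-a$. Differentiating $\phi\cdot\partial_sY=0$ then gives $\nu\cdot\partial_s\phi=\phi\cdot a$. The component of (\ref{A1}) along $\nu$ is therefore, to second order,
\begin{equation}
\delta s=x+\frac12x^2(a\cdot\nu)-x\,(\phi\cdot a)\,.
\end{equation}
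The area element is $e^{2\rho}=1-2s\,(a\cdot\nu)+O(s^2)$. Per unit $\tau$, the shift of the edge changes the area by
\begin{equation}
-\delta s+x^2(a\cdot\nu)=-x+x\,(\xi\cdot a)-\frac12x^2(a\cdot\nu)\,.
\end{equation}
The first two terms cancel in the sum over the sheets, because $\sum_j\nu_j=0$. The last one gives (\ref{robin}), since $a\cdot\nu_j=\dot\bv_J\cdot\bn_j$ to the order required.

As a check, the boundary condition that follows from (\ref{jac}) and (\ref{robin}) is
\begin{equation}
\sum_j\big[D_s\phi_j+(a\cdot\nu_j)(\xi\cdot\nu_j)\,\nu_j\big]=0\,.\label{A4}
\end{equation}
A rigid translation of the surface by a constant four-vector $y$ must satisfy it. In that case $\phi_j$ is the normal part of $y$, $\xi\cdot\nu_j=y\cdot\nu_j$, and at $s=0$
\begin{equation}
D_s\phi_j=(y\cdot\nu_j)\,[a-(a\cdot\nu_j)\nu_j]-(y\cdot u)\,[\partial_\tau\nu_j+(a\cdot\nu_j)u]\,.
\end{equation}
The sum over $j$ is $-\sum_j(y\cdot\nu_j)(a\cdot\nu_j)\nu_j$, so (\ref{A4}) holds.

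\section{}

Let $A(x)=x\coth x$ and $B(x)=x\tanh x$, and denote their derivatives by a subscript $x$. We have
\begin{gather}
\int_0^\infty(A_x^2-1)\,dx=-\frac13-\frac{\pi^2}9\,,\qquad
\int_0^\infty(B_x^2-1)\,dx=-\frac13+\frac{\pi^2}{18}\,,\nonumber\\
\int_0^\infty(A_xB_x-1)\,dx=-\frac{\pi^2}{12}\,.\label{B1}
\end{gather}
For the first, put $H=\sinh^{-2}x$. Then $A_x^2-1=(xH)_x+x^2H^2$ and $6H^2=H_{xx}-4H$. Two partial integrations and $\int_0^\infty x^2H\,dx=\pi^2/6$ give the stated value.

For the second, put $H=\cosh^{-2}x$. Then $B_x^2-1=-(xH)_x+x^2H^2$, $6H^2=4H-H_{xx}$ and $\int_0^\infty x^2H\,dx=\pi^2/12$. The third follows from the first two and $A(x)+B(x)=A(2x)$.

The partial fraction expansion of $1/\sinh y$ gives the first of the two integrals
\begin{equation}
\int_0^\infty\frac{dy}y\Big(\frac1y-\frac1{\sinh y}\Big)=\ln2\,,\qquad
\int_0^\infty dy\,\Big(\frac1y-\frac1{\sinh y}\Big)^2=2\ln2-1\,.\label{B2}
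\end{equation}
The second follows from it and from $\int_0^\infty(\sinh^{-2}y-y^{-2})\,dy=-1$.

For $r_j=r$ and $x=\omega r$, Eq.~(\ref{Kcomp}) becomes
\begin{equation}
K^\perp_{jj}=\frac{2A+B}{3r}\,,\qquad K^\parallel_{jj}=\frac{A+2B}{3r}\,,\qquad
K^\parallel_{jk}=-K^\perp_{jk}=\frac{A-B}{3r}\quad(j\neq k)\,.
\end{equation}
Thus $\tr\,K_{jj}=2\omega\coth2\omega r$ is the meson kernel at length $2r$, which proves the first of Eqs.~(\ref{eq1}). The second follows from $K^\parallel_{jk}=2\omega/(3\sinh2\omega r)$ and (\ref{Tgen}).

From (\ref{mu}) and (\ref{B1}) we obtain, for $j\ne k$,
\begin{equation}
4\pi r\,\mu_{jj}=-\frac{10}{27}-\frac{17\pi^2}{162}\,,\qquad
4\pi r\,\mu_{jk}=-\frac4{27}+\frac{2\pi^2}{81}\,.
\end{equation}
These give the first line of (\ref{eq2}).

The eigenvalues of $\cK$ are $3\kappa$ along ${\bf e}$ and $3\kappa/2$ in the plane. The integrand of (\ref{I}) is then
\begin{equation}
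-2\Omega_\perp^2\frac{\kappa'}{\omega\kappa}
+\Omega_\parallel^2\Big(\frac{3\kappa''}{4\kappa}-\frac{\kappa'^2}{2\kappa^2}-\frac{\kappa'}{2\omega\kappa}\Big)\,.
\end{equation}
With $y=2\omega r$ one has $\kappa'/\kappa=2r(1/y-1/\sinh y)$. By (\ref{B2}) and a partial integration,
\begin{equation}
\int_0^\infty d\omega\,\frac{\kappa'}{\omega\kappa}=2r\ln2\,,\qquad
\int_0^\infty d\omega\,\frac{\kappa''}{\kappa}=\int_0^\infty d\omega\,\frac{\kappa'^2}{\kappa^2}=2r(2\ln2-1)\,.
\end{equation}
Since $\sum_j\dot\bn_j^2=3\Omega_\perp^2+\frac32\Omega_\parallel^2$, this gives
\begin{equation}
I(\bO)=-\frac r{2\pi}\Big[\Omega_\perp^2\Big(3\ln\frac r{r_0}+4\ln2\Big)
+\Omega_\parallel^2\Big(\frac32\ln\frac r{r_0}+\frac12\Big)\Big]\,.
\end{equation}
Finally ${\bf f}_j=\pi\bn_j/48r^2$, so the fourth term of (\ref{fl}) equals $(\pi r/288)\sum_j\dot\bn_j^2$. Its possible cross terms between $\bO$ and $\dot r_j$ vanish by the reflection symmetries of the triangle. Adding this term to $-I(\bO)$ gives the second line of (\ref{eq2}).

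\begin{thebibliography}{99}

\bibitem{BCP} N. Brambilla, P. Consoli and G. M. Prosperi, Phys. Rev. D {\bf 50}, 5878 (1994), hep-th/9401051.

\bibitem{PV} N. Brambilla, A. Pineda, J. Soto and A. Vairo, Phys. Rev. D {\bf 63}, 014023 (2001); A. Pineda and A. Vairo, Phys. Rev. D {\bf 63}, 054007 (2001), hep-ph/0009145.

\bibitem{BVR} N. Brambilla, A. Vairo and T. R\"osch, Phys. Rev. D {\bf 72}, 034021 (2005), hep-ph/0506065.

\bibitem{KP} J. B. Kogut and G. Parisi, Phys. Rev. Lett. {\bf 47}, 1089 (1981).

\bibitem{PS} G. P\'erez-Nadal and J. Soto, Phys. Rev. D {\bf 79}, 114002 (2009), arXiv:0811.2762.

\bibitem{BGMV} N. Brambilla, M. Groher, H. E. Martinez and A. Vairo, Phys. Rev. D {\bf 90}, 114032 (2014), arXiv:1407.7761.

\bibitem{LN} G. Lambiase and V. V. Nesterenko, Phys. Rev. D {\bf 54}, 6387 (1996), hep-th/9510221.

\bibitem{EW} M. Eichberg and M. Wagner, arXiv:2611.34836.

\bibitem{JR} M. T. Jaekel and S. Reynaud, J. Phys. I (France) {\bf 3}, 1093 (1993), quant-ph/0101082.

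\bibitem{BS} M. Baker and R. Steinke, Phys. Rev. D {\bf 65}, 094042 (2002), hep-th/0201169.

\bibitem{rot} J. Zahn, arXiv:1605.07928; J. Sonnenschein and D. Weissman, arXiv:1801.00798.

\bibitem{Hwang} S. Hwang, {\it Symmetries and determination of heavy quark potentials in effective string theory}, Ph.D. thesis, Technische Universit\"at M\"unchen (2018).

\bibitem{JdF} O. Jahn and Ph. de Forcrand, hep-lat/0309115.

\bibitem{KZ} Z. Komargodski and S. Zhong, arXiv:2405.12005.

\bibitem{LZ} X. Lou and S. Zhong, arXiv:2602.17771.

\bibitem{LSW} M. L\"uscher, K. Symanzik and P. Weisz, Nucl. Phys. {\bf B173}, 365 (1980); M. L\"uscher, Nucl. Phys. {\bf B180}, 317 (1981).

\bibitem{EF} E. Eichten and F. Feinberg, Phys. Rev. D {\bf 23}, 2724 (1981).

\bibitem{BGV} A. Barchielli, N. Brambilla and G. M. Prosperi, Nuovo Cimento A {\bf 103}, 59 (1990); N. Brambilla, D. Gromes and A. Vairo, hep-ph/0104068.

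\bibitem{HMRR} M. Hutchings, F. Morgan, M. Ritor\'e and A. Ros, Ann. Math. {\bf 155}, 459 (2002).

\end{thebibliography}

\end{document}
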